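# Which Weights Make Convex Clustering Hierarchical? Exact Criteria for Split-Free Fusion Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex clustering and the fused lasso are widely used to build hierarchies, yet a cluster formed at one value of the tuning parameter may break up at a larger one. Several families of weights are known to prevent such splits, but the full set of such weights has not been identified. We identify it in two main settings. For scalar data and for the $\ell_1$ norm, on any weighted graph, splits are impossible if and only if one explicit inequality holds on each edge. For the Euclidean norm and all $\ell_q$ norms with $1<q<\infty$, in dimension at least two and on any 2-connected graph, splits are impossible if and only if the graph is complete, the weights have product form, and the factors satisfy a sharp balance condition. We also construct a path on which one edge splits exponentially many times, and show that uniform weights can produce a split under the $\ell_\infty$ norm.

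**Keywords:** Agglomerative clustering; Convex clustering; Fused lasso; Pairwise fusion; Solution path; Total variation flow

## 1 Introduction

Grouping similar units is a basic task in statistics, and a hierarchy of groups is often more informative than a single partition. Pairwise fusion penalties offer a convex route to such a hierarchy. Each unit has its own parameter, differences between parameters are penalized, and units merge as the penalty grows. This is the principle behind convex clustering (Pelckmans et al., 2005; Hocking et al., 2011; Lindsten et al., 2011), the fused lasso on a graph (Hoefling, 2010), and the collapsing of factor levels in the analysis of variance (Bondell and Reich, 2009). The solution path is a dendrogram only if merged units never separate again. The same property allows path algorithms to skip the maximum-flow computations that detect splits.

A number of sufficient conditions are available. Friedman et al. (2007) proved that no split occurs on an unweighted chain. Hocking et al. (2011) proved the same for uniform weights and the $\ell_1$ norm, gave a weighted example with a split, and conjectured the Euclidean analogue of their theorem. Chiquet et al. (2017) established that conjecture, allowing weights equal to products of group sizes. For scalar problems, Tibshirani and Taylor (2011) gave a diagonal dominance condition, and Bach (2011) gave a condition for submodular penalties that involves exponentially many subsets. Other results concern weights tailored to one data set (Chiquet et al., 2017; Chi and Steinerberger, 2019). See Chi et al. (2025) for a survey.

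These results leave open the basic question: for which weights is the path a hierarchy whatever the data? To our knowledge, no necessary and sufficient condition has been given for general graphs, even with scalar data. For the Euclidean norm, it has also remained unclear whether the weights of Chiquet et al. (2017) are isolated or belong to a larger family.

This paper makes four contributions. First, we answer the question on every weighted graph for scalar data and for the $\ell_1$ norm. The same criterion decides when total variation regularization coincides with total variation flow. Second, we answer it for the Euclidean norm, and for a class of norms containing $\ell_q$ with $1<q<\infty$, on every 2-connected graph. This includes the original setting in which all weights are positive. The answer is an $n$-parameter family that strictly contains the previously known weights. Third, we give explicit weights for which the number of splits is exponential. Fourth, we show that the known result for uniform weights does not extend to the $\ell_\infty$ norm in dimension three.

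Section 2 sets up the problem, Section 3 states the results, and Section 4 works out examples. Section 5 discusses the cases that remain open. The main proofs are in Appendix A and the supporting lemmas are in Appendix B.

## 2 Weighted fusion paths

### 2.1 Model setting

Let $x_1,\dots,x_n\in\mathbb R^d$ be data with masses $m_1,\dots,m_n>0$. In clustering all masses equal one. In the analysis of variance, $x_i$ is a group mean and $m_i$ is the group size. Let $w_{ij}=w_{ji}\ge0$ be fixed weights with $w_{ii}=0$, and let $G$ be the graph whose edges are the pairs with $w_{ij}>0$. Different components of $G$ do not interact, so we assume that $G$ is connected.

Let $\|\cdot\|$ be a norm on $\mathbb R^d$ with dual norm $\|\cdot\|_*$, and let $|\cdot|$ be the Euclidean norm. For configurations $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_n)$, write
$$
\langle u,v\rangle_m=\sum_i m_iu_i^\top v_i,\qquad |u|_m^2=\langle u,u\rangle_m,\qquad J(u)=\sum_{i<j}w_{ij}\|u_i-u_j\|.
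$$
The fusion path is
$$
u(\lambda)=T_\lambda x=\arg\min_u\Big\{\tfrac12|x-u|_m^2+\lambda J(u)\Big\},\qquad\lambda\ge0. \tag{1}
$$
An edge $ij$ is *fused* at $\lambda$ if $u_i(\lambda)=u_j(\lambda)$. The clusters at $\lambda$ are the connected components of the graph of fused edges. When all weights are positive, they are simply the groups of equal centroids.

### 2.2 Optimality conditions and contraction

A configuration $u$ equals $T_\lambda x$ if and only if there are multipliers $s_{kl}=-s_{lk}$ such that, for all $k$ and $l$,
$$
m_k(x_k-u_k)=\lambda\sum_lw_{kl}s_{kl},\qquad \|s_{kl}\|_*\le1,\qquad s_{kl}^\top(u_k-u_l)=\|u_k-u_l\|. \tag{2}
$$

For a set $S$ of vertices, the *contracted problem* minimizes the objective in (1) over configurations that are constant on $S$. It is again of the form (1). The set $S$ becomes one vertex with mass $m_S=\sum_{k\in S}m_k$, datum $x_S=\sum_{k\in S}m_kx_k/m_S$, and weights $w_{Sl}=\sum_{k\in S}w_{kl}$. We denote its solution by $\tilde u(\lambda)$, and regard it as a configuration on the original vertices when convenient. If $u(\lambda)$ is constant on $S$, then $u(\lambda)=\tilde u(\lambda)$.

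## 3 Theoretical properties

We begin with the property to be characterized and the quantities that govern it.

**Definition 1** (Split-free weights). An edge *splits* if it is fused at some $\lambda_1>0$ and is not fused at some $\lambda_2>\lambda_1$. For given masses and norm, the weights are *split-free* if no edge splits for any data $x$. Equivalently, the clusters always form a nested family of partitions.

**Definition 2** (Edge margin). Put $r_{ik}=w_{ik}/m_i$. For an edge $ij$, let
$$
\rho_{ij}=r_{ij}+r_{ji},\qquad \kappa_{ij}=\rho_{ij}-\sum_{k\ne i,j}|r_{ik}-r_{jk}|.
$$

**Definition 3** (Speed constant). For $n\ge3$ and $i\ne j$, let
$$
\Lambda_{ij}=\max\Big\{\frac{\|v_i\|_*\,J(v)}{|v|_m^2}:\ v\ne0,\ \sum_km_kv_k=0,\ v_i=v_j\Big\}.
$$

The margin compares the attraction between $i$ and $j$ with the largest differential pull that the other vertices can exert on a line. The speed constant bounds how fast a cluster containing $i$ and $j$ can move along the path. Neither depends on the data. We say that the weights have *product form* on a set of vertices if $w_{ij}=a_ia_j$ for all distinct $i,j$ in that set, for some positive numbers $a_i$.

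**Condition 1.** We have $d\ge2$, and the norm is differentiable on $\mathbb R^d\setminus\{0\}$. On a dense open set $\Omega\subset\mathbb R^d\setminus\{0\}$, it is twice continuously differentiable and its Hessian has rank $d-1$.

**Condition 2.** The graph $G$ is 2-connected. That is, $n\ge3$ and $G$ remains connected after the removal of any one vertex.

Condition 1 holds for the Euclidean norm. It also holds for $\ell_q$ with $1<q<\infty$, with $\Omega$ the set of vectors having no zero coordinate. By homogeneity and symmetry, we may always take $\Omega$ to be invariant under multiplication by nonzero scalars. Condition 2 holds when $n\ge 3$ and all weights are positive, and it also holds for cycles and planar grids. Our first result needs neither condition.

**Theorem 1.** *Let the norm be $\ell_1$, with any $d\ge1$. The following statements are equivalent.*

*(a) The weights are split-free.*

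*(b) $\kappa_{ij}\ge0$ for every edge $ij$.*

*(c) $T_{\lambda+\mu}=T_\mu\circ T_\lambda$ for all $\lambda,\mu\ge0$.*

*If they hold and $d=1$, every path has at most $n$ affine pieces. Moreover, (a) implies (b) for every norm in every dimension.*

Criterion (b) can be checked in $O(n)$ operations per edge. With unit masses it reads
$$
\sum_{k\ne i,j}|w_{ik}-w_{jk}|\le2w_{ij}. \tag{3}
$$
The diagonal dominance condition of Tibshirani and Taylor (2011), applied to the weighted incidence matrix, has $w_{ik}+w_{jk}$ in place of $|w_{ik}-w_{jk}|$. It fails for uniform weights once $n\ge4$, whereas (3) covers both the chain and the complete graph.

The gradient flow of $J$ at time $\lambda$ is the limit of $(T_{\lambda/N})^N$ as $N\to\infty$ (Crandall and Liggett, 1971). Hence (c) says that the path equals the total variation flow for all data. Kirisits et al. (2019) give conditions for this equality in terms of the solutions for a given datum. Theorem 1 gives the exact condition on the graph.

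For norms satisfying Condition 1 the answer is much more rigid.

**Theorem 2.** *Assume Condition 1.*

*(i) If the weights are split-free, then every maximal 2-connected subgraph of $G$ is complete, and the weights have product form on it.*

*(ii) Assume Condition 2 as well. The weights are split-free if and only if there are $a_1,\dots,a_n>0$ such that, for all $i\ne j$,*
$$
w_{ij}=a_ia_j\qquad\text{and}\qquad\Big|\frac{m_i}{a_i}-\frac{m_j}{a_j}\Big|\,\Lambda_{ij}\le a_i+a_j. \tag{4}
$$

Part (i) shows that if $G$ has a cycle whose vertices are not all pairwise adjacent, then no choice of weights on its edges is split-free. In part (ii), taking $a_i=m_i$ makes the left side of the inequality vanish, which recovers the weights of Chiquet et al. (2017). The inequality is then strict, so all nearby product weights are split-free too. The next result measures the available room.

**Corollary 1.** *Let the norm be Euclidean with $d\ge2$, let $n\ge3$, and let all masses equal one. Suppose that $w_{ij}=a_ia_j$, and put $R=\max_ia_i/\min_ia_i$. The weights are split-free if $R(R-1)\le4n^{-3/2}$. Conversely, if they are split-free and $n\ge6$, then $R-1\le450\,n^{-3/2}$.*

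Thus the Euclidean norm tolerates only perturbations of uniform weights that preserve the product form, and only up to relative size of order $n^{-3/2}$. By (3), the $\ell_1$ norm tolerates arbitrary perturbations of relative size $c/n$, for a small constant $c>0$.

Without the edge criterion, a path can be far longer than the $n$ pieces of Theorem 1.

**Theorem 3.** *For every even $n\ge6$, there are weights and scalar data, with unit masses, for which one edge fuses and splits again at least $2^{n/2-2}-1$ times. The same holds for every norm in every dimension.*

On weighted chains the worst-case number of pieces is of order $n^2$ (Bento et al., 2018). Exponential examples are known for parametric minimum cuts (Carstensen, 1983) and for the lasso with a general design (Mairal and Yu, 2012). Chiquet et al. (2017) remark that the latter can be transposed to fusion penalties. Theorem 3 supplies a direct construction for problem (1).

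Our last result shows that uniform weights are not split-free for every norm.

**Proposition 1.** *For the $\ell_\infty$ norm with $d\ge3$ and $n=12$, unit masses and unit weights are not split-free.*

Theorem 1 of Chiquet et al. (2017), as numbered in arXiv:1407.5915, is stated for all $q\in[1,\infty]$. Their optimality conditions assign one subgradient to all pairs drawn from two distinct clusters, which is automatic when $1<q<\infty$. Proposition 1 shows that $q=\infty$ must be excluded when $d\ge3$. For $d=2$, the $\ell_\infty$ norm is a rotated multiple of $\ell_1$, and our Theorem 1 applies.

## 4 Examples

All calculations in this section are exact.

### 4.1 Example 1: graphs without triangles

Let the masses equal one and let $G$ have no triangle. Then (3) says that $Aw\le2w$ entrywise, where $A$ is the adjacency matrix of the line graph of $G$. Since $w$ is positive on the edges, the largest eigenvalue of $A$ is at most two.

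A vertex of degree at least three creates a triangle in the line graph, and a triangle already has eigenvalue two. By the Perron–Frobenius theorem, the line graph must then be that triangle and $w$ must be constant. If all degrees are at most two, $G$ is a chain or a cycle. Therefore the split-free weighted graphs for scalar data are exactly:

- the star with three edges and equal weights;
- cycles with equal weights;
- chains whose successive weights satisfy $w_{t-1}+w_{t+1}\le2w_t$, with zero weights appended at both ends.

Minami (2020) uses a concavity condition of the last type as a sufficient condition in weighted nearly-isotonic regression. The list shows that no positive weights make a grid of size at least $2\times3$ split-free.

### 4.2 Example 2: unequal group sizes

Take scalar group means, $n\ge4$, and $w_{ij}=1$ for all pairs. Criterion (b) becomes $(n-2)|m_i-m_j|\le m_i+m_j$. Thus the unweighted penalty always yields a tree if and only if
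$$
\frac{\max_im_i}{\min_im_i}\le\frac{n-1}{n-3}.
$$

### 4.3 Example 3: four points

Take unit masses, $w_{12}=w_{34}=\tau\ge0$, and all other weights equal to one. For the $\ell_1$ norm, these weights are split-free exactly when $\tau\le2$. For the Euclidean norm with $d\ge2$, product form forces $\tau=1$. On the other hand, the nonuniform product weights with $a=(1,1,1,1.3)$ are split-free for the Euclidean norm, by Corollary 1.

### 4.4 Example 4: a split under the maximum norm

This example proves Proposition 1. Take $d=3$, appending zero coordinates if $d>3$. Let $z$ denote any of the vertices $4,\dots,12$, which share the same datum.

| Vertex | $x$ | $u(2)$ | $u(3)$ |
|---|---|---|---|
| $1$ | $(21,-1,0)$ | $(0,0,0)$ | $(-7.75,-2.25,0)$ |
| $2$ | $(17,3,0)$ | $(0,0,0)$ | $(-8.5,-1.5,0)$ |
| $3$ | $(-22,-22,18)$ | $(-20,-20,0)$ | $(-21.75,-16.25,-9)$ |
| $z$ | $(-44,0,-32)$ | $(-40,0,-30)$ | $(-38,0,-29)$ |

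At both values of $\lambda$, take
$$
s_{12}=(\tfrac12,-\tfrac12,0),\quad s_{23}=(0,1,0),\quad s_{1z}=s_{2z}=(1,0,0),\quad s_{3z}=(0,0,1),
$$
with zero multipliers among the nine copies. Take $s_{13}=(1,0,0)$ at $\lambda=2$, and $s_{13}=(\tfrac1{12},\tfrac{11}{12},0)$ at $\lambda=3$. Substitution verifies (2), where the dual norm is $\ell_1$. Hence the table gives the exact solutions. The edge $12$ is fused at $\lambda=2$ and is not fused at $\lambda=3$.

## 5 Discussion

We have characterized split-free weights on all graphs for scalar data and the $\ell_1$ norm, and on all 2-connected graphs for norms satisfying Condition 1. The difference between the two answers has a geometric cause. On a line, the direction between two distinct centroids is locally constant. In the plane, a small and nearly flat cycle of centroids can change its edge directions arbitrarily fast. A fused pair withstands this only if its two members are attached to the cycle in the same proportions.

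Two cases remain incomplete. Under Condition 1, for graphs with a cut vertex, we have the necessary conditions in Theorem 1(b) and Theorem 2(i), but no exact criterion. For the $\ell_\infty$ norm with $d\ge3$, Proposition 1 shows that Theorem 1(b) is not sufficient, and we do not know the correct condition.

Finally, our criteria concern fixed weights and arbitrary data. Weights computed from the data can violate them and still give a tree for that particular data set, as in Chiquet et al. (2017) and Chi and Steinerberger (2019).

## Appendix A: Proofs of Theorems 1–3 and Corollary 1

The lemmas used below are stated and proved in Appendix B.

**Proof of Theorem 1.** For the $\ell_1$ norm, problem (1) separates over coordinates. It therefore suffices to treat $d=1$.

*Step 1: (b) implies (c) and (a).* Let $u=T_\mu x$, and suppose that $u_i>u_j$ on an edge $ij$. In (2), we have $s_{ij}=1$. Since the subdifferential of the absolute value is monotone, $s_{ik}\ge s_{jk}$ for all $k\neq i,j$. Subtracting the equations at $i$ and $j$, after division by the masses, gives
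$$
\begin{aligned}
(x_i-x_j)-(u_i-u_j)&=\mu\Big\{\rho_{ij}+\sum_{k\ne i,j}(r_{ik}s_{ik}-r_{jk}s_{jk})\Big\}\\
&\ge\mu\Big\{\rho_{ij}+\sum_{k\ne i,j}(r_{ik}-r_{jk})s_{ik}\Big\}\ge\mu\kappa_{ij}\ge0 .
\end{aligned}
$$
Thus, on every edge,
$$
(T_\mu x)_i>(T_\mu x)_j\quad\Longrightarrow\quad x_i>x_j. \tag{A.1}
$$

We now use the subdifferential inclusion argument of Yu (2013). Let $u=T_\lambda x$ have multipliers $s$, and let $v=T_\mu u$ have multipliers $s'$. By (A.1), on each edge either $v_i=v_j$, or $v_i-v_j$ has the same strict sign as $u_i-u_j$. Hence $s$ also satisfies the last two requirements of (2) at $v$, and so does $(\lambda s+\mu s')/(\lambda+\mu)$. Adding the two systems of equations gives $v=T_{\lambda+\mu}x$. This proves (c). By (c) and (A.1), an edge fused at $\lambda$ is fused at $\lambda+\mu$, which proves (a).

Summing (2) over a cluster $S$ gives
$$
u_S(\lambda)=x_S-\frac{\lambda}{m_S}\sum_{k\in S,\ l\notin S}w_{kl}\operatorname{sign}\{u_k(\lambda)-u_l(\lambda)\}.
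$$
The path is continuous by Lemma 2, so these signs are constant between merges. There are at most $n-1$ merges, and hence at most $n$ affine pieces.

*Step 2: if (b) fails, then (a) and (c) fail.* Suppose that on an edge $ij$ we have
$$
F:=\sum_{k\ne i,j}|r_{ik}-r_{jk}|>\rho:=\rho_{ij}.
$$
For $k\ne i,j$, choose $x_k\in\{-1,1\}$ with $x_k(r_{ik}-r_{jk})=|r_{ik}-r_{jk}|$. Put $x_i=-\delta$ and $x_j=0$, where $0<\delta\le1/4$.

By (2), $T_\lambda$ moves each coordinate by at most $C\lambda$, where $C=\max_k\sum_lr_{kl}$. For $0<\lambda\le1/(4C)$, it follows that $s_{ik}=s_{jk}=-x_k$. The gap $g(\lambda)=u_i(\lambda)-u_j(\lambda)$ then satisfies
$$
g(\lambda)=-\delta+\lambda F-\lambda\rho s_{ij}.
$$
So $g(\lambda)$ is the soft-thresholding of $-\delta+\lambda F$ at level $\lambda\rho$. For small $\delta$, it vanishes on $[\delta/(F+\rho),\,\delta/(F-\rho)]$ and is positive immediately afterwards. Hence (a) fails.

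Put $\lambda_0=\delta/(F+\rho)$. The same calculation, started from $T_{\lambda_0}x$, shows that $T_\mu T_{\lambda_0}x$ has gap $\mu(F-\rho)>0$ for small $\mu>0$. But $g(\lambda_0+\mu)=0$, so (c) fails.

Lemma 1 transfers this split to every norm and dimension, which proves the last assertion. $\square$

**Proof of Theorem 2.** *Step 1: part (i).* Let $B$ be a maximal 2-connected subgraph, and suppose that it is not complete. Being connected, it contains a vertex $i$ with two nonadjacent neighbors $j$ and $l$. Choose a simple path in $B$ from $j$ to $l$ that avoids $i$, and let $k$ be the vertex following $j$.

Both $k$ and $l$ are neighbors of $\{i,j\}$, and they lie in the same component of $G-\{i,j\}$. However, $w_{jk}>0$ and $w_{jl}=0$. This contradicts Lemma 4 for the edge $ij$. Hence $B$ is complete.

For distinct $i,j,k,l\in B$, Lemma 4 now gives $w_{ik}/w_{jk}=w_{il}/w_{jl}$. Consequently,
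$$
a_i=(w_{ij}w_{ik}/w_{jk})^{1/2}
$$
does not depend on the choice of distinct $j,k\in B\setminus\{i\}$. Computing $a_i$ and $a_j$ with the same third vertex $k$ gives $a_ia_j=w_{ij}$.

*Step 2: necessity in part (ii).* By part (i), $w_{ij}=a_ia_j$ for all pairs. Contract $\{i,j\}$ to a vertex $c$, and put $a_c=a_i+a_j$ and $b_k=a_k/m_k$. Then
$$
r_{ik}-r_{jk}=(b_i-b_j)a_k,\qquad \rho_{ij}=b_ib_jm_c.
$$
By the optimality equation at $c$, the function $\xi$ in Lemma 3 is
$$
\xi(\lambda)=(b_i-b_j)\frac{m_c}{a_c}\{x_c-\tilde u_c(\lambda)\}. \tag{A.2}
$$

Let $y$ be a configuration of the contracted problem that is regular in the sense of Appendix B, satisfies $\sum_km_ky_k=0$, and has no three points on a line. Let $g$ and $H$ be the gradient and Hessian of $J$ at $y$, with respect to $\langle\cdot,\cdot\rangle_m$. At $\varepsilon y$ they are $g$ and $\varepsilon^{-1}H$. The velocity associated with $\varepsilon y$ in (B.1) is therefore
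$$
\dot u=-(I+\varepsilon^{-1}H)^{-1}g\ \longrightarrow\ -\Pi g\qquad(\varepsilon\downarrow0),
$$
where $\Pi$ is the orthogonal projection onto $\ker H$.

By Condition 1, $v\in\ker H$ if and only if $v_k-v_l=\gamma_{kl}(y_k-y_l)$ for some scalars $\gamma_{kl}$. Summing around a noncollinear triangle shows that its three scalars agree. Hence all the $\gamma_{kl}$ agree, and $\ker H$ is spanned by $y$ and the translations.

Both $g$ and $y$ are orthogonal to the translations, and $\langle g,y\rangle_m=J(y)$ by homogeneity. Thus $\Pi g=J(y)y/|y|_m^2$. Lemma 3 and (A.2) give
$$
|b_i-b_j|\,\frac{m_c}{a_c}\,\frac{\|y_c\|_*J(y)}{|y|_m^2}\le b_ib_jm_c.
$$
Since $d\ge2$, the admissible $y$ are dense among the configurations in Definition 3. Taking the supremum and dividing by $b_ib_jm_c/a_c$ proves (4).

*Step 3: sufficiency in part (ii).* Following the strategy of Chiquet et al. (2017), we extend the multipliers inside a cluster to a larger value of $\lambda$. Let $S$ be a cluster at $\lambda_1$, with multipliers $s_{kl}$, and let $\lambda_2>\lambda_1$. Let $\tilde u$ solve the problem with $S$ contracted, so that $\tilde u(\lambda_1)=u(\lambda_1)$. Put
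$$
a_S=\sum_{k\in S}a_k,\qquad F(\lambda)=\frac{m_S}{a_S}\{x_S-\tilde u_S(\lambda)\},\qquad v=\frac{\tilde u(\lambda_1)-\tilde u(\lambda_2)}{\lambda_2-\lambda_1}.
$$
Lemma 2, applied to the contracted problem, gives $\sum_km_kv_k=0$ and $|v|_m^2\le J(v)$. Therefore
$$
\|v_S\|_*\le\Lambda_{kl}\qquad\text{for distinct }k,l\in S. \tag{A.3}
$$

The norm is differentiable away from zero, so for $l\notin S$ the multiplier $s_{kl}$ is the same for all $k\in S$. Summing (2) over $S$ shows that $\lambda_1\sum_{l\notin S}a_ls_{kl}=F(\lambda_1)$. The equation at $k\in S$ thus becomes
$$
m_k\{x_k-\tilde u_S(\lambda_1)\}=\lambda_1\sum_{l\in S\setminus\{k\}}a_ka_ls_{kl}+a_kF(\lambda_1). \tag{A.4}
$$

We construct multipliers $s'$ for $\tilde u(\lambda_2)$. On edges not contained in $S$, use those of the contracted problem at $\lambda_2$. The equations outside $S$ then hold, and the edges leaving $S$ contribute $a_kF(\lambda_2)$ to the equation at $k\in S$. For distinct $k,l\in S$, define
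$$
\lambda_2s'_{kl}=\lambda_1s_{kl}+\frac{\lambda_2-\lambda_1}{a_S}\Big(\frac{m_k}{a_k}-\frac{m_l}{a_l}\Big)v_S.
$$
These multipliers are antisymmetric. By (4) and (A.3),
$$
\lambda_2\|s'_{kl}\|_*\le\lambda_1+(\lambda_2-\lambda_1)\frac{a_k+a_l}{a_S}\le\lambda_2.
$$
Moreover,
$$
\sum_{l\in S\setminus\{k\}}a_ka_l(\lambda_2s'_{kl}-\lambda_1s_{kl})=(\lambda_2-\lambda_1)\Big(m_k-\frac{a_km_S}{a_S}\Big)v_S
$$
and
$$
a_k\{F(\lambda_2)-F(\lambda_1)\}=(\lambda_2-\lambda_1)\frac{a_km_S}{a_S}v_S.
$$
The two right sides add up to $m_k\{\tilde u_S(\lambda_1)-\tilde u_S(\lambda_2)\}$. Adding both identities to (A.4) gives the required equation at $k$. Hence $\tilde u(\lambda_2)$ satisfies (2) for the original problem, and $S$ is still fused at $\lambda_2$. $\square$

**Proof of Corollary 1.** Write $a_+$ and $a_-$ for the largest and smallest factors. For a centered configuration $v$, we have $\sum_{k<l}|v_k-v_l|^2=n|v|_m^2$. The Cauchy–Schwarz inequality gives $J(v)\le a_+^2n^{3/2}|v|_m/\sqrt2$. Also $|v_i|\le|v|_m/\sqrt2$ when $v_i=v_j$. Hence $\Lambda_{ij}\le a_+^2n^{3/2}/2$.

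Since $|a_i^{-1}-a_j^{-1}|\le(R-1)/a_+$, the left side of the inequality in (4) is at most $R(R-1)a_-n^{3/2}/2$. This is at most $2a_-$ under the stated condition.

For the converse, choose distinct $i,j$ with $a_i=a_+$ and $a_j=a_-$. The necessary condition (3) gives $(R-1)(n-2)\le2R$. Thus $R\le2$ when $n\ge6$.

Put $h=\lfloor(n-2)/2\rfloor$, so that $h\ge n/5$. On a line, place vertices $i$ and $j$ at $\sqrt n$, place $h$ other vertices at each of $1$ and $-1$, and place any remaining vertex at zero. After centering, we obtain a configuration $v$ with
$$
|v_i|\ge\sqrt n/2,\qquad |v|_m^2\le3n,\qquad J(v)\ge2h^2a_-^2.
$$
Therefore $\Lambda_{ij}\ge a_-^2n^{3/2}/75$. By (4),
$$
R-1\le75R(R+1)n^{-3/2}\le450\,n^{-3/2}.\qquad\square
$$

**Proof of Theorem 3.** Write $n=2L+2$ with $L\ge2$, and put $\varepsilon=2^{-L-3}$. Label the vertices $(k,+)$ and $(k,-)$ for $0\le k\le L$, with data $\varepsilon^k$ and $-\varepsilon^k$, respectively. For $k\ne l$, join $(k,+)$ to $(l,-)$ with weight $\varepsilon^{\max(k,l)}2^{-\min(k,l)}$. There are no other edges, and the graph is connected.

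Fix signs $\sigma_0=1$ and $\sigma_1,\dots,\sigma_L\in\{-1,1\}$. Define
$$
R_k=\sum_{l=k}^L\sigma_l2^{-l},\qquad \lambda=\frac1{R_0},\qquad y_k=\lambda\Big(\varepsilon^kR_k-\sigma_k2^{-k}\sum_{l=k+1}^L\varepsilon^l\Big).
$$
We have $2^{-L}\le\sigma_kR_k<2$, so $\lambda>0$. Since $\sum_{l>k}\varepsilon^{l-k}\le2\varepsilon=2^{-L-2}$,
$$
3\cdot2^{-L-2}\lambda\varepsilon^k\le\sigma_ky_k<2\lambda\varepsilon^k.
$$
Thus $y_k$ has sign $\sigma_k$ and $|y_{k+1}|<|y_k|$. In particular, $\operatorname{sign}(y_k+y_l)=\sigma_{\min(k,l)}$.

By the definition of $y_k$,
$$
\varepsilon^k-y_k=\lambda\Big(\sum_{l<k}\varepsilon^k2^{-l}\sigma_l+\sum_{l>k}\varepsilon^l2^{-k}\sigma_k\Big).
$$
This is equation (2) at $(k,+)$ for the configuration $u_{(k,\pm)}=\pm y_k$. The equation at $(k,-)$ is its negative. Hence this configuration is $u(\lambda)$.

The difference along the edge from $(L,+)$ to $(L-1,-)$ has sign $\sigma_{L-1}$. Fix $\sigma_L=1$ and list the $2^{L-1}$ choices of $(\sigma_1,\dots,\sigma_{L-1})$ lexicographically. Along this list, $1/\lambda$ increases strictly and $\sigma_{L-1}$ alternates. By continuity, the edge fuses and splits between each pair of consecutive values of $\lambda$. This happens at least $2^{L-1}-1$ times. Lemma 1 gives the statement for other norms. $\square$

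## Appendix B: Supporting lemmas

**Lemma 1.** *For every norm there is a vector $e$ with $|e|=1$ such that data $x_k=t_ke$ have the solution $u_k(\lambda)=\tau_k(\lambda\|e\|)e$, where $\tau$ is the scalar path for the data $t$.*

**Proof.** Let $e$ maximize $\|\cdot\|$ on the Euclidean unit sphere. A subgradient $g$ of the norm at $e$ satisfies $|g|\le\|e\|$ and $g^\top e=\|e\|$. Hence $g=\|e\|e$. Multiplying the scalar multipliers by $g$ gives multipliers satisfying (2). $\square$

**Lemma 2.** *For $0\le\lambda_1<\lambda_2$, put $v=\{u(\lambda_1)-u(\lambda_2)\}/(\lambda_2-\lambda_1)$. Then $\sum_km_kv_k=0$ and $|v|_m^2\le J(v)$. In particular, the path is Lipschitz, with a constant that does not depend on the data.*

**Proof.** Summing (2) shows that the weighted mean is constant along the path. For $t=1,2$, write $x-u(\lambda_t)=\lambda_tg_t$, where $g_t\in\partial J\{u(\lambda_t)\}$ and subgradients refer to $\langle\cdot,\cdot\rangle_m$. Then
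$$
v=g_2+\frac{\lambda_1}{\lambda_2-\lambda_1}(g_2-g_1).
$$
Monotonicity of $\partial J$ gives $\langle g_2-g_1,v\rangle_m\le0$. Since $J$ is a seminorm, $\langle g_2,v\rangle_m\le J(v)$. This proves the inequality. Finally, $J(v)\le C|v|_m$ for a constant $C$ independent of the data, so $|v|_m\le C$. $\square$

For the remaining lemmas, assume Condition 1 and write $N(\cdot)=\|\cdot\|$. Fix an edge $ij$ and contract it to a vertex $c$. Call a configuration $y$ of the contracted problem *regular* if $y_k-y_l\in\Omega$ for all $k\ne l$.

Given a regular $y$, choose the contracted data by (2) so that $\tilde u(1)=y$. By the implicit function theorem, $\tilde u(\lambda)$ is continuously differentiable and regular near $\lambda=1$. Put $s_{kl}(\lambda)=\nabla N\{\tilde u_k(\lambda)-\tilde u_l(\lambda)\}$. Let a dot denote the derivative at $\lambda=1$, and write $\dot u$ for the derivative of $\tilde u$. Differentiating (2) gives
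$$
m_k\dot u_k=-\sum_lw_{kl}\{s_{kl}(1)+\dot s_{kl}\},\qquad \dot s_{kl}=\nabla^2N(y_k-y_l)(\dot u_k-\dot u_l). \tag{B.1}
$$

**Lemma 3.** *For a regular $y$, define near $\lambda=1$*
$$
\xi(\lambda)=\lambda\sum_{k\ne i,j}(r_{ik}-r_{jk})s_{ck}(\lambda).
$$
*If the weights are split-free, then $\|\dot\xi\|_*\le\rho_{ij}$.*

**Proof.** The difference $x_i-x_j$ can be chosen freely while keeping the contracted data fixed. For $\lambda$ near one, the edge $ij$ is fused if and only if $\tilde u(\lambda)$ satisfies (2) for the original problem. By regularity, all multipliers except $s_{ij}$ are determined. The equations at vertices other than $i$ and $j$ hold, and so does the sum of the equations at $i$ and $j$.

What remains is the difference of those two equations after division by the masses:
$$
x_i-x_j=\lambda\rho_{ij}s_{ij}+\xi(\lambda).
$$
Therefore the edge is fused if and only if
$$
\|x_i-x_j-\xi(\lambda)\|_*\le\lambda\rho_{ij}. \tag{B.2}
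$$

Suppose that $\|\dot\xi\|_*>\rho_{ij}$. For some $\lambda_2>1$ close to one, we have $\Delta:=\|\xi(1)-\xi(\lambda_2)\|_*>(\lambda_2-1)\rho_{ij}$. Choose
$$
x_i-x_j=\xi(1)+\frac{\rho_{ij}}{\Delta}\{\xi(1)-\xi(\lambda_2)\}.
$$
Then (B.2) holds at $\lambda=1$. At $\lambda_2$, its left side equals $\Delta+\rho_{ij}>\lambda_2\rho_{ij}$. The edge splits, a contradiction. $\square$

**Lemma 4.** *Suppose that the weights are split-free. For a neighbor $k$ of $\{i,j\}$, define its share by $w_{ik}/(w_{ik}+w_{jk})$. Any two neighbors in the same component of $G-\{i,j\}$ have the same share.*

**Proof.** For each neighbor $k$, write $r_{ik}-r_{jk}=\theta_kw_{ck}$. The number $\theta_k$ is a strictly increasing function of the share.

Suppose that the conclusion fails. Choose a shortest path $k_1,\dots,k_{L-1}$ in $G-\{i,j\}$ among those joining two neighbors with different shares. It has no chord. No interior vertex is adjacent to $c$, since its share would differ from that of at least one endpoint. Hence $k_0=c,k_1,\dots,k_{L-1}$ is an induced cycle of the contracted graph, with
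$$
L\ge3,\qquad\theta_{k_1}\ne\theta_{k_{L-1}}.
$$
Indices along this cycle are taken modulo $L$.

Choose orthogonal Euclidean unit vectors $e$ and $f$ with $e\in\Omega$. Fix distinct real numbers $p_0,\dots,p_{L-1}$ and arbitrary real numbers $q_0,\dots,q_{L-1}$. Put
$$
y_{k_t}=\varepsilon^2(p_te+\varepsilon q_tf),
$$
and place the other vertices at fixed, distinct, nonzero multiples of $e$. The direction of every difference tends to $e$ or $-e$ as $\varepsilon\downarrow0$. Thus $y$ is regular for small $\varepsilon$. All limits and orders below refer to $\varepsilon\downarrow0$.

*Step 1: all multiplier derivatives are bounded.* Lemma 2 gives $\dot u=O(1)$. Because the cycle is induced, every edge not belonging to it has length bounded away from zero. By (B.1), $\dot s_{kl}=O(1)$ on those edges.

Put $\gamma=w_{k_0k_1}\dot s_{k_0k_1}$. Applying the first equation of (B.1) successively at $k_1,\dots,k_{L-1}$ gives
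$$
w_{k_tk_{t+1}}\dot s_{k_tk_{t+1}}=\gamma+O(1)\qquad\text{for every }t.
$$
In particular, $w_{ck_{L-1}}\dot s_{ck_{L-1}}=-\gamma+O(1)$. Therefore
$$
\dot\xi=(\theta_{k_1}-\theta_{k_{L-1}})\gamma+O(1).
$$
Lemma 3 forces $\gamma=O(1)$. Hence $\dot s_{kl}=O(1)$ on every edge.

*Step 2: the velocities along $e$ converge.* Homogeneity gives $\nabla^2N(z)z=0$, so $\dot s_{kl}$ is orthogonal to $y_k-y_l$. By Step 1, $e^\top\dot s_{kl}\to0$ on every edge. Also $e^\top s_{kl}(1)\to\eta_{kl}\|e\|$, where $\eta_{kl}$ is the sign of $e^\top(y_k-y_l)$ for small $\varepsilon$. From (B.1),
$$
e^\top\dot u_{k_t}\longrightarrow\beta_t:=-\frac{\|e\|}{m_{k_t}}\sum_lw_{k_tl}\eta_{k_tl}. \tag{B.3}
$$
The numbers $\beta_t$ do not depend on $q$, and they depend on $p$ only through the ordering of its entries.

*Step 3: the cycle must close.* Put
$$
\alpha_t=\frac{q_{t+1}-q_t}{p_{t+1}-p_t},\qquad D_t=\dot u_{k_{t+1}}-\dot u_{k_t}.
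$$
Homogeneity and symmetry of the norm give
$$
\nabla^2N(e+\varepsilon\alpha_tf)D_t=\varepsilon^2|p_{t+1}-p_t|\,\dot s_{k_{t+1}k_t}=O(\varepsilon^2).
$$
The kernel of this Hessian is spanned by $e+\varepsilon\alpha_tf$. By Condition 1, its other eigenvalues are bounded away from zero. Since $f-\varepsilon\alpha_te$ is orthogonal to the kernel,
$$
f^\top D_t-\varepsilon\alpha_te^\top D_t=O(\varepsilon^2).
$$
Sum over the cycle and use $\sum_tD_t=0$. Dividing by $\varepsilon$ and applying (B.3) yields
$$
\sum_t(q_{t+1}-q_t)\frac{\beta_{t+1}-\beta_t}{p_{t+1}-p_t}=0. \tag{B.4}
$$

*Step 4: a contradiction.* Equation (B.4) holds for every $q$. Hence the quotients $(\beta_{t+1}-\beta_t)/(p_{t+1}-p_t)$ have a common value $h$, and
$$
\beta_1-\beta_0=h(p_1-p_0),\qquad \beta_2-\beta_0=h(p_2-p_0).
$$
Perturb $p_2$ without changing the ordering. The $\beta_t$ are unchanged, so the first identity shows that $h$ is unchanged. The second then forces $h=0$. Thus $\beta_0=\beta_1$ for every ordering of the entries of $p$.

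Finally, take an ordering in which $p_0$ and $p_1$ are consecutive, and interchange them. Only the sign on the edge $k_0k_1$ changes. By (B.3), the difference $\beta_0-\beta_1$ changes in absolute value by
$$
2\|e\|\,w_{k_0k_1}\big(m_{k_0}^{-1}+m_{k_1}^{-1}\big)>0.
$$
It cannot vanish for both orderings. This contradiction proves the lemma. $\square$
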